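\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\var}{var}
\newcommand{\bSymp}{\overline{\Symp}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\id}{\mathrm{id}}
\def\bZ{\mathbb{Z}}\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}\def\bF{\mathbb{F}}
\def\scrA{\EuScript{A}}\def\scrB{\EuScript{B}}\def\scrC{\EuScript{C}}
\def\scrF{\EuScript{F}}\def\scrL{\EuScript{L}}\def\scrS{\EuScript{S}}
\def\scrW{\EuScript{W}}\def\cM{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Splitting symplectic monodromy in the $C^0$-category}
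\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that symplectic monodromy splits off the mapping class group of symplectic \emph{homeomorphisms} for the Milnor fibres of simple singularities of dimension at least three, for quiver threefolds, and for the double bubble. This strengthens the splitting theorems of Keating, Smith and Wemyss and answers one of their questions. We prove the same for the intersection of two quadrics in $\bP^{2g+1}$, for every $g\geq2$, which disproves their non-splitting conjecture. We also answer their splitting question for the inexact conifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a fibre of a locally Hamiltonian family over a moduli space $\cM_X$, trivialised at infinity if $X$ is non-compact. Parallel transport defines a homomorphism
\[
\rho\colon\ \pi_1(\cM_X)\to\pi_0\Symp_{\ct}(X),
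\]
which is said to \emph{split} if it has a left inverse. Keating, Smith and Wemyss \cite{KSW} prove that $\rho$ splits for the $A_k$-Milnor fibres of complex dimension $n\geq3$. They obtain analogous theorems for the threefolds associated to marked bordered surfaces and for the `double bubble' plumbing.

Their left inverses come from Floer theory, and appear to depend on the derivative of a symplectomorphism. For instance, the centre of the braid group is detected by Maslov gradings. Let $\bSymp_{\ct}(X)$ be the group of compactly supported symplectic homeomorphisms. We say that $\rho$ \emph{splits in the $C^0$-category} if the composite
\[
\pi_1(\cM_X)\to\pi_0\Symp_{\ct}(X)\to\pi_0\bSymp_{\ct}(X)
\]
has a left inverse. This implies that $\rho$ splits, and \cite[Question 8.4]{KSW} asks whether it ever happens in the examples of that paper.

This note proves that it happens in all three of the cases above, and for the Milnor fibres of types $D$ and $E$ (Theorem~\ref{thm:exact}). It also happens in two cases where even ordinary splitting was open. The first is the intersection of two quadrics in $\bP^{2g+1}$ (Theorem~\ref{thm:quadrics}). Here \cite[Conjecture 8.2]{KSW} predicts that for $g\geq3$ the monodromy does not split, even virtually. We show that it splits for every $g\geq2$, which gives closed simply connected examples of arbitrarily large dimension. The second is the inexact conifold (Theorem~\ref{thm:conifold}), where we answer \cite[Question 6.9]{KSW}.

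The study of $\pi_0\bSymp$ was initiated by Jannaud \cite{J1,J2}, who used barcodes to show that certain cyclic and free groups of Dehn twists inject into it. Atallah, Mak and Wu \cite{AMW} proved $C^0$-rigidity results for rational surfaces by four-dimensional methods. For splitting one has to control arbitrary symplectic homeomorphisms, and one needs isomorphism classes of objects rather than ranks of Floer groups. For the intersection of two quadrics, Smith \cite{Smith} proved that the monodromy is injective by relating its Fukaya category to that of a surface. His equivalence, and the classification of spherical objects on a surface by Auroux and Smith \cite{AS}, are our main inputs in that case.

\medskip

\textbf{Outline of the paper.}
\begin{enumerate}
\item Section~\ref{sec:homeo} gives a splitting criterion, and shows that on a Weinstein manifold a $C^0$-small symplectomorphism fixes a given graded Lagrangian sphere up to isomorphism.
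\item Section~\ref{sec:exact} applies this to Milnor fibres, quiver threefolds and the double bubble.
\item Section~\ref{sec:quadrics} treats intersections of quadrics. The two sides of Smith's equivalence carry $\bZ/(4g-4)$-gradings, and we show that these differ by the hyperelliptic involution. This classifies the homologically essential Lagrangian spheres as objects of the Fukaya category.
\item Section~\ref{sec:conifold} treats the inexact conifold by a purely topological argument.
\item Section~\ref{sec:further} records what our methods leave open.
\end{enumerate}

\section{Symplectic homeomorphisms and Lagrangian spheres}\label{sec:homeo}

For a compact set $K\subset X$, the homeomorphisms supported in $K$ form a topological group under uniform convergence. Let $\Symp_K(X)$ be the subgroup of symplectomorphisms, and $\bSymp_K(X)$ its closure. We put
\[
\bSymp_{\ct}(X)=\bigcup_K\bSymp_K(X),\qquad \pi_0\bSymp_{\ct}(X)=\varinjlim_K\pi_0\bSymp_K(X),
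\]
and drop the subscripts when $X$ is closed. A subgroup of $\Symp_{\ct}(X)$ is \emph{$C^0$-open} if its intersection with each $\Symp_K(X)$ is open for uniform convergence.

\begin{rmk}
Some control on supports is necessary. The squared Dehn twist on $T^*S^n$ is the time-one map of a Hamiltonian with non-compact support, so without such control the monodromy would not even be injective.
\end{rmk}

\begin{lem}\label{lem:extend}
A homomorphism $r\colon\Symp_{\ct}(X)\to G$ with $C^0$-open kernel factors through a homomorphism $\pi_0\bSymp_{\ct}(X)\to G$.
\end{lem}

\begin{proof}
Suppose $\phi_i\in\Symp_K(X)$ converge to a homeomorphism $h$. Then $\phi_i^{-1}\phi_j\to\id$, so $r(\phi_i)$ is eventually constant. Interlacing two sequences shows that the limit depends only on $h$. This extends $r$ to a homomorphism on $\bSymp_{\ct}(X)$. The extension is trivial near the identity of each $\bSymp_K(X)$, so it is locally constant there.
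\end{proof}

Let $\scrL$ be a $\Symp_{\ct}(X)$-invariant set of isomorphism classes of Lagrangian spheres in the Fukaya category of $X$. These will be graded classes when $X$ is exact, and classes up to shift when $X$ is monotone. A Dehn twist $\tau_V$ acts on objects as the algebraic twist in $V$; see \cite[Corollary 17.17]{Seidel:book} in the exact case and \cite{WW,Smith} in the monotone case. In particular, its action on $\scrL$ depends only on $[V]$.

\begin{lem}\label{lem:criterion}
Let $\rho\colon G\to\pi_0\Symp_{\ct}(X)$ be a homomorphism and let $[V_1],\dots,[V_k]\in\scrL$. Let $\scrL_0\subset\scrL$ be the union of the orbits of the $[V_i]$ under the group generated by the twists $\tau_{V_j}$. Suppose that
\begin{enumerate}
\item[(a)] $\rho(\gamma)[V_i]\in\scrL_0$ for all $\gamma\in G$ and all $i$;
\item[(b)] for each $\phi\in\Symp_{\ct}(X)$ there is a unique $r(\phi)\in G$ with $\phi[V_i]=\rho(r(\phi))[V_i]$ for all $i$;
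\item[(c)] the stabiliser of each $[V_i]$ is $C^0$-open.
\end{enumerate}
Then $\rho$ splits in the $C^0$-category.
\end{lem}

\begin{proof}
If $\chi$ fixes every $[V_i]$, then $\chi\tau_{V_i}\chi^{-1}=\tau_{\chi(V_i)}$ acts on $\scrL$ as $\tau_{V_i}$ does. Hence $\chi$ fixes $\scrL_0$ pointwise. Taking $\chi=\rho(r(\phi))^{-1}\phi$ shows that $\phi$ and $\rho(r(\phi))$ agree on $\scrL_0$. By (a),
\[
\phi\psi[V_i]=\phi\,\rho(r(\psi))[V_i]=\rho(r(\phi)r(\psi))[V_i].
\]
So $r$ is a homomorphism, and $r\circ\rho=\id$ by uniqueness. Its kernel is $C^0$-open by (c), and Lemma~\ref{lem:extend} applies.
\end{proof}

For the rest of this section, $X$ is a connected finite type Weinstein manifold of dimension $2n\geq4$, with $2c_1(X)=0$ and a fixed grading. Since $H^1_c(X;\bZ)\cong H_{2n-1}(X;\bZ)=0$, each $\phi\in\Symp_{\ct}(X)$ is exact and has a unique grading which is trivial near infinity. It therefore acts on the $\bZ$-graded compact Fukaya category $\scrF(X)$.

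\begin{thm}\label{thm:open}
Let $L\subset X$ be a graded Lagrangian sphere. The stabiliser of the isomorphism class of $L$ in $\scrF(X)$ is $C^0$-open.
\end{thm}

Up to shift, this follows from known results on cotangent bundles. The shift is controlled by the following Morse inequality. Its proof uses two familiar devices, namely viewing the graph of a $C^0$-small map inside a cotangent bundle, and filtering a Floer complex by energy.

\begin{prop}\label{prop:morse}
Let $L,L'\subset X$ be closed exact graded Lagrangians which meet transversely, and let $K_0\subset X$ be compact. If $\phi\in\Symp_{K_0}(X)$ is sufficiently $C^0$-close to the identity, then for every $j$,
\[
\dim HF^j(\phi(L),L';\bF_2)\leq\#\{x\in L\cap L'\mid\deg x=j\}.
\]
\end{prop}

\begin{proof}
Choose Liouville domains $K\subset\operatorname{int}K'$ with completion $X$, such that $\operatorname{int}K$ contains $K_0\cup L\cup L'$. Let $D$ be the double of the manifold $K'$. In $X^-\times X$, the Lagrangian $P=L\times L'$ meets the diagonal $\Delta$ transversely at the points $(x,x)$ with $x\in L\cap L'$. We can therefore identify a neighbourhood of the part of $\Delta$ over $K'$ with a disc bundle $U=D^*_\delta K'\subset T^*D$, in such a way that $P\cap U$ is the union of the fibres over $L\cap L'$. The gradings of $X^-\times X$ and $T^*D$ agree on $U$, since the zero-section is gradable for both. Put $U_0=D^*_{\delta/2}K$.

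For $\phi$ close to the identity, its graph $\Gamma$ coincides with $\Delta$, as a graded Lagrangian, outside a compact subset of $\operatorname{int}U_0$. After a small perturbation of $\phi$, it is transverse to $P$. Folding strips identifies $HF^*(\phi(L),L')$ with $HF^*(\Gamma,P)$. For $0<\varepsilon\leq1$, let $\Gamma_\varepsilon$ be obtained by rescaling $\Gamma\cap U$ fibrewise by $\varepsilon$. This is a compactly supported Lagrangian isotopy, and it is Hamiltonian because $H^1_c(\Gamma;\bR)=0$. So we may replace $\Gamma$ by $\Gamma_\varepsilon$.

Extending $\Gamma_\varepsilon\cap U$ by the zero-section gives a closed graded Lagrangian $\widehat\Gamma_\varepsilon\subset T^*D$. It is exact, again because $H^1_c(\Gamma;\bR)=0$, and its primitive is $O(\varepsilon)$. Each generator of $CF^*(\Gamma_\varepsilon,P)$ lies in the fibre over some $x\in L\cap L'$. Its action is $a(x)+O(\varepsilon)$, where $a(x)$ is the action of $(x,x)\in\Delta\cap P$.

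Choose geometrically bounded almost complex structures on $X^-\times X$ and $T^*D$ which agree on $U$. We take them to be fixed and time-independent outside $U_0$, and generic inside $U_0$. In $U\setminus U_0$ the boundary conditions do not depend on $\varepsilon$. The monotonicity lemma thus gives $\hbar>0$, independent of $\varepsilon$, such that in either manifold a Floer strip of energy less than $\hbar$ stays in $U$. Such a strip joins two generators in the same fibre.

For small $\varepsilon$, the numbers $a(x)$ filter $CF^*(\Gamma_\varepsilon,P)$. The differential of the associated graded complex counts strips of energy $O(\varepsilon)$, and so does that of $CF^*(\widehat\Gamma_\varepsilon,T^*_xD)$. Hence the associated graded complex is
\[
\bigoplus_{x\in L\cap L'}CF^*(\widehat\Gamma_\varepsilon,T^*_xD),
\]
where the fibres are graded as subsets of $P$. Moving $x$ along a path moves $T^*_xD$ by a Hamiltonian isotopy, and does not change the cohomology of its summand. Move $x$ into $K'\setminus K$, where $\widehat\Gamma_\varepsilon$ is the zero-section with its own grading. This shows that $HF^*(\widehat\Gamma_\varepsilon,T^*_xD)\cong HF^*(D,T^*_xD)$, which is one copy of $\bF_2$ in degree $\deg x$. The spectral sequence of the filtration gives the inequality.
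\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Fix $K_0$. If $\phi\in\Symp_{K_0}(X)$ is close to the identity, then $\phi(L)$ lies in a Weinstein neighbourhood of $L$. A closed connected exact graded spin Lagrangian in the cotangent bundle of a closed simply connected spin manifold is isomorphic to a shift of the zero-section. This is due to Fukaya--Seidel--Smith and Nadler \cite{FSS,Nadler}, and holds over $\bZ$ by \cite{Abouzaid}. Holomorphic polygons with boundary on closed exact Lagrangians in the neighbourhood cannot leave it \cite[Lemma 7.2]{AbS}. So $\phi(L)\cong L[j]$ in $\scrF(X)$, for an integer $j$ independent of the coefficients.

Let $L'$ be the push-off of $L$ by a Morse function with two critical points. By Proposition~\ref{prop:morse}, for $\phi$ close to the identity $HF^*(\phi(L),L';\bF_2)$ is supported in degrees $0$ and $n$. It is also a copy of $H^*(S^n;\bF_2)$ shifted by $j$. Thus $j=0$.
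\end{proof}

\section{Milnor fibres, quiver threefolds and the double bubble}\label{sec:exact}

We consider the following Weinstein manifolds, with their monodromy representations $\rho\colon G\to\pi_0\Symp_{\ct}(X)$.
\begin{enumerate}
\item $X$ is the Milnor fibre of a simple singularity of complex dimension $n\geq3$. It is the plumbing of copies of $T^*S^n$ along a Dynkin diagram of type $A$, $D$ or $E$. The group $G=\pi_1(\cM_X)$ is the associated Artin group, and its generators act by Dehn twists in the core spheres.
\item $X$ is the threefold of \cite[Section 4]{KSW} associated to an unpunctured marked bordered surface $(S,M)$, and $G=\mathrm{Sph}(S,M)$ is the spherical twist group.
\item $X$ is the double bubble of \cite[Section 5]{KSW}, i.e., the affine $(1,1)$-hypersurface in $\bP^2\times\bP^2$, and $G$ is the pure braid group on three strands.
\end{enumerate}

Splitting in type $A$ and in cases (2) and (3) is the content of \cite[Theorems 3.4, 4.4 and 5.1]{KSW}.

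\begin{thm}\label{thm:exact}
In each of these cases, $\rho$ splits in the $C^0$-category.
\end{thm}

In type $A$, the next lemma is established in the proof of \cite[Theorem 3.4]{KSW}. The ingredients of that proof are available for every Dynkin diagram, so we claim no novelty for it.

\begin{lem}\label{lem:ADE}
In case $(1)$, let $V_1,\dots,V_k$ be the graded core spheres. For each $\phi\in\Symp_{\ct}(X)$ there is a unique $\gamma\in G$ with $\phi(V_i)\cong\rho(\gamma)(V_i)$ for all $i$.
\end{lem}

\begin{proof}
The derived wrapped and compact categories $\scrW$ and $\scrF$ are the perfect and finite-dimensional derived categories of the $n$-Calabi--Yau Ginzburg algebra of the diagram. The quotient $\scrW/\scrF$ is both the cluster category and the Rabinowitz category \cite{BJK}. The $V_i$ are the simple objects of the standard heart, and the cocores $T_i$ are the summands of the dual silting object. The $T_i$ remain pairwise non-isomorphic in $\scrW/\scrF$.

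By \cite{AMY}, every bounded heart of $\scrF$ is reached from the standard one by simple tilts. By \cite[Theorem 8.6]{KQ}, two such hearts differ by a product of spherical twists if their silting objects have the same image in $\scrW/\scrF$. By \cite[Lemma 2.5]{KSW}, compactly supported symplectomorphisms fix the objects of $\scrW/\scrF$. Hence $\rho(\gamma)^{-1}\phi$ preserves the standard heart for some $\gamma$. It then permutes the $V_i$, and permutes the $T_i$ in the same way. The permutation is trivial, since it is trivial in $\scrW/\scrF$.

An element of $G$ which fixes each $V_i$ fixes a stability condition. Since $G$ acts freely on $\Stab(\scrF)$ \cite[Theorem B]{QW}, the element $\gamma$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In case (1), apply Lemma~\ref{lem:criterion} to the core spheres. Condition (a) is clear, (b) is Lemma~\ref{lem:ADE}, and (c) is Theorem~\ref{thm:open}.

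In cases (2) and (3), let $r$ be the left inverse constructed in \cite{KSW}. The simple objects of the standard heart are finitely many graded Lagrangian spheres. By Theorem~\ref{thm:open} and Lemma~\ref{lem:extend}, it suffices to check that $r(\phi)=1$ whenever $\phi$ fixes each of them up to isomorphism.

In case (3), $r(\phi)$ is by definition determined by the image of the standard heart \cite[Corollary 5.9]{KSW}, so this is immediate. In case (2), $r(\phi)$ is the autoequivalence induced by $\phi$. As in \cite[Theorem 9.9]{BS}, it is taken modulo those which act trivially on the distinguished component $\Stab^\dagger$ of the space of stability conditions. Our $\phi$ fixes the stability conditions with the standard heart. It acts trivially on $K$-theory, so it commutes with the local homeomorphism from $\Stab^\dagger$ to the space of central charges. Its fixed set in $\Stab^\dagger$ is therefore non-empty, open and closed, and $r(\phi)=1$.
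\end{proof}

\section{Intersections of two quadrics}\label{sec:quadrics}

Fix $g\geq2$, and put $m=2g+2$, $n=2g-1$ and $N=2g-2$. For real numbers $\lambda_1<\dots<\lambda_m$, let
\[
X=\Bigl\{\sum x_j^2=\sum\lambda_jx_j^2=0\Bigr\}\subset\bP^{m-1}.
\]
This is a simply connected monotone manifold of complex dimension $n$, with minimal Chern number $N$ and $b_n(X)=2g$. Let $\cM_X$ be the moduli orbifold of smooth intersections of two quadrics in $\bP^{m-1}$. Such a variety is determined by the $m$ singular members of its pencil. The automorphisms acting trivially on the pencil are the sign changes of the diagonalising coordinates \cite{Reid}. This gives an exact sequence
\begin{equation}\label{eqn:pi1}
1\to\{\pm1\}^m/\{\pm1\}\to\pi_1(\cM_X)\to\Gamma_{0,m}\to1,
\end{equation}
where $\Gamma_{0,m}$ is the mapping class group of a sphere with $m$ unordered marked points.

\begin{thm}\label{thm:quadrics}
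For every $g\geq2$, the monodromy $\rho\colon\pi_1(\cM_X)\to\pi_0\Symp(X)$ splits, and does so in the $C^0$-category.
\end{thm}

Let $\Sigma$ be a closed surface of genus $g$. We will use the following result, which is proved at the level of $A_\infty$-categories.

\begin{thm}[{\cite[Theorem 1.1]{Smith}}]\label{thm:smith}
The balanced Fukaya category of $\Sigma$, and the summand $\scrF(X;0)$ of the monotone Fukaya category of $X$, have quasi-equivalent split-closed triangulated envelopes, as $\bZ/2$-graded categories over $\bC$.
\end{thm}

The whole mapping class group $\Gamma_g$ acts on this category, whereas the monodromy only accounts for the hyperelliptic subgroup $\Gamma_g^{\rm hyp}$. This was the evidence for \cite[Conjecture 8.2]{KSW}. However, Smith notes in \cite[Section 1.9]{Smith} that both categories are $\bZ/2N$-graded, and that his equivalence only respects the underlying $\bZ/2$-gradings. Lagrangian spheres in $X$ are always gradable. We will see that this forces them to correspond to curves which are invariant under the hyperelliptic involution.

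\subsection{Vanishing cycles}

Write $\sigma_i\in\Gamma_{0,m}$ for the half-twist along $[\lambda_i,\lambda_{i+1}]$.

\begin{lem}\label{lem:spheres}
There are Lagrangian spheres $V_i^\pm\subset X$, for $1\leq i\leq m-1$, with the following properties.
\begin{enumerate}
\item Each of $V_i^\pm$ meets each of $V_{i+1}^\pm$ transversely in one point. All other pairs are disjoint.
\item A sign change $\epsilon$ preserves $V_i^+$ and $V_i^-$ if $\epsilon_i=\epsilon_{i+1}$, and exchanges them otherwise.
\item $\tau_{V_i^\pm}=\rho(\sigma_i^\pm)$ for some lifts $\sigma_i^\pm\in\pi_1(\cM_X)$ of $\sigma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $i$, put $s_j=-1$ if $j<i$ or $j=i+1$, and $s_j=1$ otherwise. Let $R_i\subset X$ be the fixed locus of the antisymplectic involution $x_j\mapsto s_j\bar x_j$. In real coordinates $y_j$ with $x_j=\sqrt{s_j}\,y_j$, its equations are
\begin{equation}\label{eqn:real}
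(\lambda_{i+1}-\lambda_i)y_i^2=\sum_{j\neq i,i+1}|\lambda_j-\lambda_{i+1}|\,y_j^2,\qquad
(\lambda_{i+1}-\lambda_i)y_{i+1}^2=\sum_{j\neq i,i+1}|\lambda_j-\lambda_i|\,y_j^2.
\end{equation}
So $y_iy_{i+1}\neq0$ on $R_i$. Setting $y_i=1$ shows that $R_i$ consists of two $n$-spheres $V_i^\pm$, distinguished by the sign of $y_iy_{i+1}$. This proves (2).

A point of $R_i\cap R_l$ is fixed by the product of the two involutions, which is a sign change. If $l\geq i+2$, its signs in positions $i$ and $i+1$ differ, so it fixes no point of $R_i$. If $l=i+1$, it negates exactly $x_i,x_{i+1},x_{i+2}$. Then $R_i\cap R_{i+1}$ consists of the four points of $X$ at which all other coordinates vanish. These are isolated fixed points of the sign change on $X$, so the intersections are transverse. By (2), each of the four pairs of components contains one of them. This proves (1).

As $\lambda_i$ and $\lambda_{i+1}$ come together, $X$ acquires two nodes. Parallel transport commutes with the involution, and \eqref{eqn:real} shows that the $V_i^\pm$ collapse to these nodes. So they are the vanishing cycles. Put $u,v=x_i\pm\sqrt{-1}\,x_{i+1}$, so that
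\[
x_i^2+x_{i+1}^2=uv,\qquad\lambda_ix_i^2+\lambda_{i+1}x_{i+1}^2=\nu uv+au^2+bv^2,
\]
where $\nu=(\lambda_i+\lambda_{i+1})/2$ and $a=b=(\lambda_i-\lambda_{i+1})/4$. If $a$ and $b$ vary independently, they are smoothing parameters for the two nodes. The two relevant singular members of the pencil then lie at $\nu\pm2\sqrt{ab}$. The meridians of $\{a=0\}$ and $\{b=0\}$ are thus the lifts required in (3).
\end{proof}

\subsection{The Fukaya category of the surface}

Let $\Lambda$ be the Novikov field over $\bC$, with variable $q$. Let $\scrC$ be the split-closed triangulated envelope of the Fukaya category of $\Sigma$ over $\Lambda$. A \emph{curve object} is an oriented non-separating simple closed curve, equipped with a spin structure and a unitary rank one local system. We recall the following from \cite[Theorem 1.1 and Section 2]{AS}.
\begin{enumerate}
\item[(S1)] Isomorphism classes of curve objects form a $\Lambda^*$-torsor over the set of isotopy classes of oriented non-separating curves, where $\Lambda^*$ acts by flux and holonomy. The shift reverses the orientation, so $(t\cdot E)[1]\cong t^{-1}\cdot(E[1])$. The group $H^1(\Sigma;\Lambda^*)$ acts by autoequivalences, and it acts on these torsors by evaluation on the curve. The twist in a curve object acts on the underlying curves by the corresponding Dehn twist.
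\item[(S2)] An $A_{2g}$-chain of curve objects split-generates $\scrC$. The closed-open map $H^*(\Sigma;\Lambda)\to HH^*(\scrC)$ is an isomorphism.
\item[(S3)] A spherical object of $\scrC$ with non-zero Chern character is isomorphic to a curve object. In particular, this applies if its Euler pairing with some object is non-zero.
\end{enumerate}

\begin{lem}\label{lem:rank}
If the Floer cohomology of two curve objects has rank at most one, then that rank is the geometric intersection number of the underlying curves.
\end{lem}

\begin{proof}
If the curves are isotopic the rank is even, and there is nothing to prove. Otherwise the Floer complex splits into summands indexed by pairs of lifts to the hyperbolic plane, modulo deck transformations. A summand has Euler characteristic $\pm1$ if the two lifts have linked end-points, and $0$ if not. So the rank is at least the geometric intersection number, and has the same parity.
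\end{proof}

For a $\bZ/2$-graded $A_\infty$-category $\scrA$ and $t\in\Lambda^*$, let $\scrA^t$ be the same category with products $t^{2-d}\mu^d$. This has the same cohomological category as $\scrA$. Rescaling extends to functors by $F^d\mapsto t^{1-d}F^d$, and to twisted complexes by $\delta\mapsto t\delta$. It therefore commutes with taking split-closed triangulated envelopes, and does not affect the action of twists on objects.

Call a Lagrangian sphere in $X$ \emph{essential} if its rational homology class is non-zero. The intersection matrix of $V_1^+,\dots,V_{2g}^+$ is non-degenerate, so these form a basis of $H_n(X;\bQ)$. An essential sphere thus has non-zero Euler pairing with one of them. In particular its self-Floer cohomology is non-zero, and so has rank two. Every Lagrangian sphere has minimal Maslov number $2N\geq4$, so it belongs to $\scrF(X;0)$, and it admits a $\bZ/2N$-grading \cite{Seidel:graded}.

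Balanced curves on $\Sigma$ are defined using a primitive of $\omega$ on the unit tangent bundle \cite[Section 6]{Seidel:genus2}. By Stokes' theorem and the index formula, a rigid polygon bounded by balanced curves, with inputs $x_1,\dots,x_d$ and output $x_0$, has energy
\[
\alpha(2-d)+A(x_0)-A(x_1)-\dots-A(x_d).
\]
Here $\alpha$ is a constant and $A$ is a function on generators. Hence the balanced category, tensored with $\Lambda$ and rescaled by $q^\alpha$, is a full subcategory of $\scrC$.

Let $\scrS$ be the full subcategory of $(\scrF(X;0)\otimes\Lambda)^{q^\alpha}$ whose objects are the $\bZ/2N$-graded essential spheres. Then $\scrS$ is $\bZ/2N$-graded, and Theorem~\ref{thm:smith} gives a cohomologically full and faithful $\bZ/2$-graded functor
\[
\Phi\colon\ \scrS\to\scrC.
\]
By (S3), each $\Phi(L)$ is a curve object. Write $c(L)$ for the underlying unoriented isotopy class, and put $E_i=\Phi(V_i^+)$ and $c_i=c(V_i^+)$.

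By Lemmas~\ref{lem:spheres} and~\ref{lem:rank}, the curves $c_1,\dots,c_{2g+1}$ form a chain. All chains of $2g$ curves are equivalent under diffeomorphisms, and each is a basis for $H_1(\Sigma;\bZ)$. We may therefore compose $\Phi$ with a symplectomorphism and an element of $H^1(\Sigma;\Lambda^*)$ to arrange the following. The objects $E_1,\dots,E_{2g}$ have trivial local systems, and their curves are preserved, with reversed orientation, by an area-preserving hyperelliptic involution $\iota$.

If $F$ is an autoequivalence of $\scrC$ with $F(E_i)\cong E_i$ for all $i\leq2g$, let $\kappa(F)\in\Lambda^*$ be the scalar by which it acts on $\Hom^1(E_1,E_1)$. Autoequivalences fixing a chain are classified by Wu and Zhang \cite[Section 3]{WZ}, in their study of the derived Picard group of $\scrC$. We only need the following weak statement, for which we include a proof.

\begin{lem}\label{lem:rigid}
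If $\kappa(F)=1$, then $F(E)\cong E$ for every object $E$ of $\scrC$.
\end{lem}

\begin{proof}
Let $\scrB$ be a minimal, strictly unital model for the full subcategory on $E_1,\dots,E_{2g}$. By (S2), $F$ is induced by an $A_\infty$-automorphism $U$ of $\scrB$. By rescaling the isomorphisms $F(E_i)\cong E_i$, we can make the linear term $U^1$ the identity on each line $\Hom^*(E_i,E_{i+1})$. Both composition pairings between this line and $\Hom^*(E_{i+1},E_i)$ are non-zero, by Poincar\'e duality. Since $\kappa(F)=1$, induction along the chain gives $U^1=\id$.

On the bar construction of $\scrB$, with differential $b$, the map $U-\id$ now lowers word length. So $\xi=\log U$ is a coderivation commuting with $b$. In other words, it is an odd Hochschild cocycle, and its components $\xi^0$ and $\xi^1$ vanish. By (S2), taking the length zero component identifies the map $HH^1(\scrB)\to\bigoplus_i\Hom^1(E_i,E_i)$ with the restriction $H^1(\Sigma;\Lambda)\to\bigoplus_iH^1(c_i;\Lambda)$. This is injective, so $\xi=[b,\eta]$ for an even Hochschild cochain $\eta$. Since $\xi^1=0$, the term $\eta^0$ is central, and hence is a multiple of the unit. Subtracting it, we may assume that $\eta^0=0$.

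Let $\Omega=\Lambda[s,{\rm d}s]$ be the algebra of polynomial forms on the line. The coderivation
\[
[b+{\rm d},s\eta]=s\xi+{\rm d}s\cdot\eta
\]
commutes with $b+{\rm d}$. It is locally nilpotent, because $\xi$ lowers word length, $\eta$ does not raise it, and ${\rm d}s^2=0$. Its exponential is an $A_\infty$-automorphism of $\scrB\otimes\Omega$ which specialises to $\id$ at $s=0$ and to $U$ at $s=1$. The two evaluation functors $\scrB\otimes\Omega\to\scrB$ are quasi-isomorphisms with a common section. So they induce the same bijection on isomorphism classes of objects of the envelopes. It follows that $U$ acts on these classes as the identity does.
\end{proof}

\subsection{Comparing the gradings}

Call a non-separating curve \emph{symmetric} if $\iota$ preserves its isotopy class, necessarily reversing its orientation.

\begin{prop}\label{prop:symmetric}
For every essential Lagrangian sphere $L\subset X$, the curve $c(L)$ is symmetric. Up to isomorphism and shift, there are at most two essential spheres with a given curve.
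\end{prop}

\begin{proof}
Let $\zeta=e^{\pi\sqrt{-1}/N}$. We construct two equivalences $\scrC\to\scrC^\zeta$, one from each grading.

In $\scrS$, the product $\mu^d$ has degree $2-d$ modulo $2N$. So $a\mapsto\zeta^{\deg a}a$ is a strict isomorphism $\scrS\to\scrS^\zeta$. Since $\Phi(\scrS)$ split-generates, this extends to an equivalence $G_X\colon\scrC\to\scrC^\zeta$. It fixes every $\Phi(L)$, and acts on $\Hom^1(E_1,E_1)=HF^n(V_1^+,V_1^+)$ by $\zeta^n$.

Since $2c_1(\Sigma)=-2N$, the surface has $2N$-fold Maslov covers, and these form a torsor under $H^1(\Sigma;\bZ/2N)$ \cite{Seidel:graded}. Choose one for which $c_1,\dots,c_{2g}$ are gradable. The local gradings of an arbitrary curve $c$ form a principal $\bZ/2N$-bundle over $c$. Let $M_c$ be the rank one local system associated to it by $\zeta$. For a Floer generator $x$ from $c$ to $c'$, the degree of $x$ depends on local gradings of both curves, in such a way that $\zeta^{\deg x}$ is a well-defined isomorphism from the fibre of $M_c$ to that of $M_{c'}$. Choose local gradings continuously along each side of a rigid polygon. The index formula then reads $\deg x_0=\deg x_1+\dots+\deg x_d+2-d$. Thus tensoring objects with $M_c$, and generators with $\zeta^{\deg x}$, defines an equivalence $G_\Sigma\colon\scrC\to\scrC^\zeta$. It sends a curve object $E$ to $h\cdot E$, where $h$ is the holonomy of $M_c$ and depends only on the oriented isotopy class of the curve. It fixes $E_1,\dots,E_{2g}$, and acts on $\Hom^1(E_1,E_1)$ by $\zeta$.

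The autoequivalence $\Theta=G_\Sigma^{-1}G_X$ of $\scrC$ fixes $E_1,\dots,E_{2g}$, and
\[
\kappa(\Theta)=\zeta^{n-1}=\zeta^N=-1.
\]
We compare it with $I=\iota\circ[1]$, which fixes the same objects. By (S1),
\begin{equation}\label{eqn:invert}
I(t\cdot E)\cong t^{-1}\cdot I(E)
\end{equation}
for every curve object $E$. So $I$ moves $t\cdot E_1$ when $t^2\neq1$, and Lemma~\ref{lem:rigid} gives $\kappa(I)\neq1$. As $I^2\cong\id$, we must have $\kappa(I)=-1$. Lemma~\ref{lem:rigid}, applied to $I^{-1}\Theta$, now shows that $\Theta$ and $I$ agree on all objects.

Take $E=\Phi(L)$. Since $G_X$ fixes $E$, we obtain
\begin{equation}\label{eqn:fixed}
I(E)\cong\Theta(E)\cong h^{-1}\cdot E.
\end{equation}
In particular $c(L)$ is symmetric. If $t\cdot E$ also satisfies \eqref{eqn:fixed}, then \eqref{eqn:invert} gives $t^2=1$. This proves the second statement.
\end{proof}

\subsection{The splitting}

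Fix an $\iota$-invariant hyperbolic metric on $\Sigma$. The geodesic representing a symmetric curve is the preimage of an embedded arc in $\Sigma/\iota$ joining two of the $m$ branch points. As $m\geq6$, the class of the curve in $H_1(\Sigma;\bZ/2)$ determines those two points. A chain of $2g+1$ symmetric curves projects to an embedded path through all the branch points.

The Birman--Hilden theorem gives an isomorphism
\begin{equation}\label{eqn:BH}
\Gamma_{0,m}\cong\Gamma_g^{\rm hyp}/\langle\iota\rangle,\qquad\sigma_i\mapsto\tau_{c_i}.
\end{equation}
This group acts transitively on symmetric curves, and on ordered chains of $2g+1$ symmetric curves. The second action is free, since by the Alexander method only $1$ and $\iota$ fix each curve of such a chain. See \cite[Sections 2.3 and 9.4]{FM}.

Let $\scrL$ be the set of essential spheres in $X$ up to isomorphism and shift. By Lemma~\ref{lem:spheres}(3) and (S1),
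\begin{equation}\label{eqn:equivariant}
c\bigl(\rho(\sigma_i^+)L\bigr)=\tau_{c_i}(c(L))\qquad\text{for all }[L]\in\scrL.
\end{equation}

\begin{prop}\label{prop:classify}
The map $c$ from $\scrL$ to the set of symmetric curves is surjective and two-to-one, and its fibre over $c_i$ is $\{[V_i^+],[V_i^-]\}$. In particular, every essential Lagrangian sphere is isomorphic, up to shift, to a vanishing cycle.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spheres}, the symmetric curves $c(V_i^-)$ and $c_i$ have the same mod $2$ intersection numbers with $c_1,\dots,c_{2g}$. Their geodesics therefore pass through the same two branch points. Their geometric intersection number is zero by Lemma~\ref{lem:rank}, so they coincide. The classes $[V_i^+]$ and $[V_i^-]$ are distinct, since the spheres are disjoint and are non-zero objects. By Proposition~\ref{prop:symmetric} they make up the whole fibre. The remaining claims follow from \eqref{eqn:equivariant} and transitivity on symmetric curves.
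\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
We verify the hypotheses of Lemma~\ref{lem:criterion} for the collection of all the $V_i^\pm$. By \eqref{eqn:pi1}, every element of $\pi_1(\cM_X)$ has the form $w\epsilon$, where $w$ is a word in the $\sigma_i^+$ and $\epsilon$ is a sign change. Since $\epsilon$ permutes the $V_i^\pm$, condition (a) holds.

Let $\phi\in\Symp(X)$. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:symmetric}, the curves $c(\phi V_i^+)$ form a chain of $2g+1$ symmetric curves. By \eqref{eqn:BH} and \eqref{eqn:equivariant}, there is a word $w$ such that $\psi=\rho(w)^{-1}\phi$ satisfies $c(\psi V_i^+)=c_i$ for all $i$. The first three sentences of the proof of Proposition~\ref{prop:classify} apply equally to the spheres $\psi V_i^\pm$, and give $c(\psi V_i^-)=c_i$. So $\psi$ preserves each pair $\{[V_i^+],[V_i^-]\}$. By Lemma~\ref{lem:spheres}(2), some sign change $\epsilon$ acts on all $m-1$ pairs as $\psi$ does. Then $\phi[V_i^\pm]=\rho(w\epsilon)[V_i^\pm]$ for all $i$.

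For uniqueness, suppose that $w\epsilon$ fixes every $[V_i^\pm]$. Then the image of $w$ in $\Gamma_{0,m}$ fixes every $c_i$, and so is trivial. Hence $w\epsilon$ is a sign change. By Lemma~\ref{lem:spheres}(2) all of its signs are equal, so it is the identity. This proves (b).

For (c), let $\phi$ be $C^0$-close to the identity. Then $\phi(V_1^+)$ is still disjoint from $V_1^-$ and from $V_3^+,\dots,V_{m-1}^+$. So the symmetric curve $c(\phi V_1^+)$ has zero geometric intersection number with each of $c_3,\dots,c_{m-1}$. It is not one of these curves, since each of them meets another. Its arc therefore lies in the complement of their arcs, which is a disc containing just two branch points. Hence $c(\phi V_1^+)=c_1$. Disjointness from $V_1^-$ now forces $\phi[V_1^+]=[V_1^+]$. Thus the stabiliser of $[V_1^+]$ is $C^0$-open. The stabilisers of the other $[V_i^\pm]$ are conjugate to it, since the monodromy acts transitively on $\scrL$.
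\end{proof}

\begin{rmk}
When $g=2$, every non-separating curve is symmetric. The Lagrangian spheres associated to curves in that case are studied by Daemi and Scaduto \cite{DS}, using the description of $X$ as a character variety.
\end{rmk}

\section{The inexact conifold}\label{sec:conifold}

Let
\[
X=\{u_1v_1=z-1,\ u_2v_2=z+1\}\subset\bC^4\times\bC^*.
\]
The torus $T^2$ acts on $X$, rotating $u_j$ and $v_j$ in opposite directions. The functions $z$ and $\mu_j=|u_j|^2-|v_j|^2$ identify the quotient with $\bC^*\times\bR^2$. A \emph{matching sphere} is an invariant $3$-sphere lying over an embedded path from $1$ to $-1$ in $\bC^*$. It has \emph{winding number} $j$ if $\arg z$ increases by $(2j+1)\pi$ along the path.

The inexact deformations $(X,\omega_{s,t})$ of \cite[Section 6]{KSW} are obtained by cutting the fibration and regluing it by a fibrewise translation. They are therefore equivariantly diffeomorphic to $X$ over $\bC^*$. For $s,t\neq0$ they contain an infinite family of pairwise disjoint Lagrangian matching spheres with distinct winding numbers \cite[Corollary 6.7]{KSW}. The Dehn twists in these define a homomorphism $\bZ^{\oplus\infty}\to\pi_0\Symp_{\ct}(X,\omega_{s,t})$. Splitting it turns out to need no classification of Lagrangian spheres.

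\begin{thm}\label{thm:conifold}
There is a homomorphism $\pi_0\Homeo_{\ct}(X)\to\bigoplus_{j\in\bZ}\bZ$ which sends the Dehn twist in any matching sphere of winding number $j$ to the $j$-th basis vector. In particular, $\bZ^{\oplus\infty}\to\pi_0\Symp_{\ct}(X,\omega_{s,t})$ splits in the $C^0$-category.
\end{thm}

\begin{proof}
We use the variation operator of Picard--Lefschetz theory on the universal cover $\tilde X$, defined by $z=e^{\pi\sqrt{-1}\,w}$. The singular fibres lie over $w\in\bZ$, and the deck group is generated by $w\mapsto w+2$. The space $\tilde X$ retracts onto a chain of invariant spheres over the intervals $[k,k+1]$, with consecutive spheres meeting in a circle. These spheres generate $H_3(\tilde X;\bZ)$. Each is the preimage of a path in $\bC\times\bR^2$ which joins a line $\{\mu_1=0\}$ over an even integer to a line $\{\mu_2=0\}$ over an odd one. Such a path can be pushed into the region where $|\mu_1|+|\mu_2|$ is arbitrarily large.

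Let $f\in\Homeo_{\ct}(X)$. Choose a compact set $K$ containing its support, such that $X\setminus K$ is connected and $\pi_1(X\setminus K)\to\pi_1(X)$ is onto. Then $f$ has a unique lift $\tilde f$ supported in the preimage $\tilde K$, and $\tilde f$ commutes with the deck group. By the previous paragraph, $\tilde f$ acts trivially on $H_3(\tilde X;\bZ)$.

Let $D_k=\{\operatorname{Re}w=k+\frac12,\ u_1,u_2\in\bR_{>0}\}$, co-oriented by $(\operatorname{Re}w,\arg u_1,\arg u_2)$. This is a properly embedded copy of $\bR^3$, and $D_k\cap\tilde K$ is compact. So $\tilde f(D_k)-D_k$ defines a class $\var_f(D_k)\in H_3(\tilde X;\bZ)$. Put
\[
A_{k,l}(f)=D_l\cdot\var_f(D_k).
\]
This is invariant under compactly supported isotopy. It is additive in $f$, because $\var_{ff'}=\var_f+\tilde f_*\var_{f'}$. Since $A_{k+2,l+2}=A_{k,l}$, and a compact cycle meets only finitely many $D_l$, we have $A_{k,l}(f)=0$ when $|k-l|$ is large.

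Let $I_j$ be the interval with end-points $0$ and $2j+1$. For distinct $j$, these intervals are inequivalent under translation by $2\bZ$. The lifts of a matching sphere $L$ of winding number $j$ correspond to the even translates of $I_j$. Suitably oriented, a lift has intersection number $1$ with $D_k$ if its interval contains $[k,k+1]$, and $0$ otherwise. The Picard--Lefschetz formula shows that, up to a universal sign which we absorb into $A$,
\[
A_{k,l}(\tau_L)=\#\{\text{even translates of $I_j$ containing both $[k,k+1]$ and $[l,l+1]$}\}.
\]
Write $I_i=[p,p']$ with $p<p'$, and define
\[
r_i=A_{p,p'-1}-A_{p-1,p'-1}-A_{p,p'}+A_{p-1,p'}.
\]
By inclusion-exclusion, $r_i(\tau_L)$ counts the even translates of $I_j$ which equal $I_i$. So $r_i(\tau_L)=\delta_{ij}$. For any given $f$, only finitely many $r_i(f)$ are non-zero. Thus $(r_i)_{i\in\bZ}$ is the required homomorphism. Projecting to the winding numbers which occur in the given family yields the left inverse.
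\end{proof}

\section{Further questions}\label{sec:further}

Our results do not address \cite[Question 3.11]{KSW} for non-simple singularities. Theorem~\ref{thm:open} does show that any splitting for such a Milnor fibre extends to the $C^0$-category, provided that it is determined by the images of finitely many graded spheres. That theorem concerns objects, and we have not proved its counterpart for functors.

\begin{qn}
Let $X$ be a finite type Weinstein manifold of dimension at least four. Does the action of $\pi_0\Symp_{\ct}(X)$ on the wrapped Fukaya category extend to $\pi_0\bSymp_{\ct}(X)$?
\end{qn}

Section~\ref{sec:quadrics} is restricted to odd dimensions because it relies on Theorem~\ref{thm:smith}. The sequence \eqref{eqn:pi1} and the spheres of Lemma~\ref{lem:spheres} exist for odd $m$ as well.

\begin{qn}
Does symplectic monodromy split for intersections of two quadrics of even complex dimension at least four?
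\end{qn}

\end{document}
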